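\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ul}{\underline u}
\newcommand{\ou}{\overline u}
\newcommand{\weaks}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\title[SIR models on integrable graphons]{The continuum limit of SIR models on graphs: sharp convergence results for integrable graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SIR system on a sequence of graphs converging in cut norm to a graphon that is only assumed to be integrable. We prove that the solutions always accumulate at solutions of the graphon system, and we give a necessary and sufficient condition for uniqueness and for convergence of the whole sequence. On a time-independent connected graphon with positive time-independent infection rate, the condition holds as soon as some infection is present initially; if none is present, we classify all possible limits. Counterexamples show that the condition can fail for graphons in $L^p$, for every $p<2$. We also treat time-dependent random graphs with any diverging average degree.
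\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the SIR model on a weighted graph whose number $n$ of vertices tends to infinity. Ayuso de Dios, Dovetta and Spinolo \cite{ADS} proved that the solutions converge weakly to the solution of a nonlocal system if the graphs converge in cut norm to a graphon $W$ and, in addition, are bounded in $L^2$ or have bounded normalized degrees. The additional hypothesis excludes the power laws $W(x,y)=(xy)^{-\mu}$ with $1/2\le\mu<1$, and more generally every graphon whose degree distribution has infinite variance. We remove it, and we determine exactly when the continuum limit exists.

\smallskip
The SIR model goes back to Kermack and McKendrick \cite{KM}, and its versions with a continuum of types were analyzed by Diekmann \cite{Die} and Thieme \cite{Thi}. Inaba \cite{Ina} proved well-posedness for a class of unbounded kernels that lie between two multiples of a separable kernel. Continuum limits on sparse random graphs were studied by Medvedev \cite{Med} for the Kuramoto model. Results related to \cite{ADS} are known for the SEIR model \cite{NP}, for the SIS model with bounded kernels \cite{KH}, and for reaction--diffusion equations with bounded degrees \cite{ZSD}. The papers \cite{DFG,KHT,PPV} address the different question of stochastic epidemics on sampled graphs. For general integrable kernels, the closest result we know is a static one: Bollob\'as, Janson and Riordan \cite[Theorem 1.9]{BJR10} proved that the survival probability of the associated branching process is continuous in the cut metric. We shall see that the time evolution need not be.

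\smallskip
We now describe the setting. Fix $T,M>0$. Let $\G_n$ be a graph with $n$ vertices and weights $A^n_{jk}=A^n_{kj}\ge0$ in $L^1(0,T)$. The SIR system on $\G_n$ is
\begin{equation}\label{e:G}
\frac{ds^n_j}{dt}=-\frac{s^n_j}{n}\sum_{k=1}^n\beta^n_kA^n_{jk}i^n_k,\qquad
\frac{di^n_j}{dt}=\frac{s^n_j}{n}\sum_{k=1}^n\beta^n_kA^n_{jk}i^n_k-\gamma^n_ji^n_j,\qquad
\frac{dr^n_j}{dt}=\gamma^n_ji^n_j,
\end{equation}
for $j=1,\dots,n$. The rates $\beta^n_j,\gamma^n_j$ are measurable functions of time with values in $[0,M]$. At each vertex the three initial values are nonnegative and add up to $1$. With $I^n_j:=\,](j-1)/n,j/n[$, we identify a vector $(f_j^n)$ with the function $f^n$ equal to $f_j^n$ on $I^n_j$, and $\G_n$ with the function $W_{\G_n}$ equal to $A^n_{jk}$ on $I^n_j\times I^n_k$.

The limit problem is
\begin{equation}\label{e:W}
\partial_ts=-s\,K_ti,\qquad \partial_ti=s\,K_ti-\gamma i,\qquad \partial_tr=\gamma i,\qquad (s,i,r)|_{t=0}=(s_0,i_0,r_0),
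\end{equation}
where
\[
K(t,x,y):=\beta(t,y)W(t,x,y),\qquad K_tf(x):=\int_0^1K(t,x,y)f(y)\,dy .
\]
Our standing assumptions, in force in every statement, are
\begin{equation}\label{e:standing}
\begin{gathered}
W\in L^1([0,T]\times[0,1]^2),\qquad W(t,x,y)=W(t,y,x)\ge0,\\
0\le\beta,\gamma\le M,\qquad s_0,i_0,r_0\ge0,\qquad s_0+i_0+r_0=1 ,
\end{gathered}
\end{equation}
all functions being measurable.

\begin{definition}
A \emph{solution} of \eqref{e:W} is a triple of measurable functions $s,i,r\ge0$ with $s+i+r=1$ which, for a.e.\ $x$, are absolutely continuous in $t$, take the initial values and satisfy the equations for a.e.\ $t$.
\end{definition}

Since the right-hand sides of \eqref{e:W} are integrable, these are the distributional solutions with values in $[0,1]^3$ considered in \cite{ADS}. Recall that the cut norm of $U\in L^1([0,1]^2)$ is $\|U\|_\Box:=\sup_{S,S'}|\iint_{S\times S'}U|$, where $S,S'\subseteq[0,1]$ are measurable.

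\begin{definition}\label{d:app}
Set $K^n(t,x,y):=\beta^n(t,y)W_{\G_n}(t,x,y)$. The problems \eqref{e:G} form an \emph{approximating sequence} for \eqref{e:W} if $\gamma^n\to\gamma$ in $L^1$, the initial data converge to $(s_0,i_0,r_0)$ weakly$^*$ in $L^\infty(0,1)$, and
\begin{equation}\label{e:H}
\lim_{n\to\infty}\Big\|\int_0^t(K^n-K)(\tau,\cdot,\cdot)\,d\tau\Big\|_\Box=0\qquad\text{for every }t\in[0,T].
\end{equation}
\end{definition}

In \cite[Theorem 1.3]{ADS} it is assumed that
\begin{equation}\label{e:ADS}
\int_0^T\|W_{\G_n}(t,\cdot,\cdot)-W(t,\cdot,\cdot)\|_\Box\,dt\to0,\qquad \beta^n\to\beta\ \text{ in }L^1,
\end{equation}
and that $W_{\G_n}$ is bounded in $L^2$ or $\int_0^1W_{\G_n}\,dy$ is bounded in $L^\infty$. Condition \eqref{e:ADS} alone implies \eqref{e:H}, see \S\ref{ss:cut}. The latter is weaker, as it allows networks that switch rapidly in time. We measure strong convergence in the norm
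\[
\|f\|_{X_T}:=\int_0^1\sup_{0\le t\le T}|f(t,x)|\,dx .
\]
For uniformly bounded functions, convergence in $X_T$ implies convergence in $L^p(0,1)$, uniformly in time, for all $p<\infty$. Our first result needs no bound on the graphs.

\begin{theorem}\label{t:comp}
Problem \eqref{e:W} has a solution. Given an approximating sequence, every subsequence has a further subsequence along which $(s^n,i^n,r^n)$ converges weakly$^*$ in $L^\infty$ to a solution of \eqref{e:W}. If the initial data converge in $L^1(0,1)$, the convergence holds in $X_T$.
\end{theorem}

The main difficulty is to decide whether the whole sequence converges. For bounded measurable $f$, set
\begin{equation}\label{e:F}
Vf(t,\cdot):=\int_0^tK_\tau f(\tau,\cdot)\,d\tau,\qquad \F(f):=i_0+s_0\big(1-e^{-Vf}\big),
\end{equation}
and define the monotone limits
\[
\ul:=\lim_{k\to\infty}\F^k(0),\qquad \ou:=\lim_{k\to\infty}\F^k(1).
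\]
These are the smallest and the largest infected fraction among the solutions of the model without recovery.

\begin{theorem}\label{t:crit}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $(s^n,i^n,r^n)$ converges weakly$^*$ for every approximating sequence;
\item[(b)] problem \eqref{e:W} has exactly one solution;
\item[(c)] $\ul=\ou$;
\item[(d)] $\ou\le C\ul$ for some constant $C$.
\end{itemize}
If they fail, then {\rm(a)} fails for a sequence of loopless graphs such that $W_{\G_n}$, the rates and the initial data all converge strongly in $L^1$. They hold in each of the following cases.
\begin{description}
\item[$\bullet$ {\sc Case 1}] there are $p\in[1,\infty]$ and $\kappa\in L^1(0,T)$ such that $K_t$ is bounded on $L^p(0,1)$, with norm at most $\kappa(t)$, for a.e.\ $t$.
\item[$\bullet$ {\sc Case 2}] $i_0$ is bounded from below by a positive constant.
\end{description}
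\end{theorem}

Two remarks are useful here. First, the criterion does not involve $\gamma$, although the SIR system with time-dependent coefficients is not order preserving. Second, {\sc Case 1} contains both cases of \cite[Proposition 1.2]{ADS}: take $p=2$ if $W\in L^2$, and $p=\infty$ if $W$ has bounded degrees.

The proofs of the two theorems above do not use the symmetry of $W$. The next one does, and it is our main result. Suppose that $W$ and $\beta$ are defined at every time, and that for some nondecreasing $\omega:[0,T]\to\rr$
\begin{equation}\label{e:R}
K(t,x,y)\le e^{|\omega(t)-\omega(\tau)|}K(\tau,x,y)\qquad\text{for all }t,\tau,x,y.
\end{equation}
This holds if $K$ does not depend on time. It also holds if $W$ does not depend on time and $\beta$ is bounded away from $0$ and piecewise Lipschitz in time, uniformly in $y$. The set $E$ of types that the initial infection can reach, and its complement $Z$, are defined by
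\begin{gather*}
E_0:=\{i_0>0\},\qquad E_{k+1}:=E_k\cup\Big\{x:\ s_0(x)\int_{E_k}K(0,x,y)\,dy>0\Big\},\\
E:=\bigcup_kE_k,\qquad Z:=[0,1]\setminus E .
\end{gather*}
A graphon is \emph{connected} if its integral over $S\times([0,1]\setminus S)$ is positive whenever $0<|S|<1$.

\begin{theorem}\label{t:main}
Assume \eqref{e:R}. Conditions {\rm(a)--(d)} hold if and only if $z=0$ is the only solution $0\le z\le1$ of
\begin{equation}\label{e:Z}
z=\one_Z\,s_0\big(1-e^{-Vz}\big).
\end{equation}
In particular they hold, whatever the size of $W\in L^1$, if $i_0>0$ a.e. They also hold if $W(0,\cdot,\cdot)$ is connected, $\beta(0,\cdot)>0$ and $r_0<1$ a.e., and $i_0\not\equiv0$.
\end{theorem}

Thus, under \eqref{e:R}, the only obstruction to the continuum limit is a spontaneous outbreak in a part of the network that the initial infection cannot reach. On connected time-independent networks we can describe all the limits.

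\begin{theorem}\label{t:static}
Let the graphs, the graphon and all the rates be independent of time, with $\|W_{\G_n}-W\|_\Box\to0$ and $\beta^n\to\beta$, $\gamma^n\to\gamma$ in $L^1(0,1)$. Assume that $W$ is connected and that $\beta>0$ and $r_0<1$ a.e.
\begin{itemize}
\item[(i)] Let $i_0\not\equiv0$, and let the initial data converge in $L^1(0,1)$. Then \eqref{e:W} has a unique solution on $\rr_+$, and $(s^n,i^n,r^n)$ converges to it in $X_T$ for every $T<\infty$. If the $\gamma^n$ have a common positive lower bound, this holds for $T=\infty$ as well.
\item[(ii)] Let $i_0\equiv0$. Then either the constant solution is the only solution on $\rr_+$, or there is exactly one solution $(s^*,i^*,r^*)$ with $i^*(t,\cdot)>0$ a.e.\ for all $t>0$. In the second case the nonconstant solutions are precisely its delays $(s^*,i^*,r^*)((t-t_*)_+,\cdot)$, $t_*\ge0$. Each of them is the limit of solutions on the given graphs, in every $X_T$ with $T<\infty$, for suitable initial data converging in $L^1(0,1)$.
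\end{itemize}
\end{theorem}

The following examples show that neither the presence of infection nor the time regularity \eqref{e:R} can be dropped from the last assertion of Theorem~\ref{t:main}. They also show that, in the generality of \cite{ADS}, the exponent $2$ cannot be lowered without losing uniqueness.

\begin{proposition}\label{p:ex}
\begin{itemize}
\item[(i)] Let $W(x,y)=(xy)^{-\mu}$ with $0<\mu<1$, and let $\beta\equiv1$, $r_0\equiv0$. Conditions {\rm(a)--(d)} fail if and only if $i_0\equiv0$ and $\mu>1/2$.
\item[(ii)] There are a connected time-independent graphon $W\in\bigcap_{p<2}L^p$, a time-dependent rate $\beta$, and data with $i_0>0$ a.e., for which {\rm(a)--(d)} fail.
\end{itemize}
\end{proposition}

We finally turn to sampled graphs. Let $\langle\cdot\rangle_{jk}$ denote the mean over $I^n_j\times I^n_k$. The \emph{Galerkin graphs} have weights $A^n_{jk}(t)=\langle W(t,\cdot,\cdot)\rangle_{jk}$. For the \emph{random graphs}, fix $\rho_n\in\,]0,1]$. For $j<k$ let $\xi^n_{jk}(t)$ be independent, jointly measurable, $\{0,1\}$-valued processes with
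\[
\mathbb P\big(\xi^n_{jk}(t)=1\big)=\big\langle\min\{1,\rho_nW(t,\cdot,\cdot)\}\big\rangle_{jk}\qquad\text{for a.e. }t,
\]
and set $A^n_{jk}=A^n_{kj}=\xi^n_{jk}/\rho_n$, $A^n_{jj}=0$. The correlations in time are arbitrary. In both cases the rates and the initial data are the means of $\beta,\gamma,s_0,i_0,r_0$ over the intervals $I^n_j$.

\begin{theorem}\label{t:ran}
The Galerkin graphs give an approximating sequence. If $\rho_n\to0$ and $n\rho_n\to\infty$, so do the random graphs, almost surely. Hence, whenever {\rm(a)--(d)} hold, the corresponding solutions converge in $X_T$ (almost surely, in the random case) to the solution of \eqref{e:W}.
\end{theorem}

For comparison, \cite[Theorem 1.5]{ADS} treats time-independent graphons and $\rho_n=n^{-\alpha}$, with $\alpha<1/2$ if $W\in L^2$ and $\alpha<1$ if the degrees are bounded. The time-dependent case is left open there. The condition $n\rho_n\to\infty$ cannot be omitted: for $W\equiv1$, $\rho_n=1/n$ and edges constant in time, a positive fraction of the vertices is isolated.

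We end with a comment on the methods. The monotone equation behind \eqref{e:F} is classical \cite{Die,Thi}, and Lemma~\ref{l:comp} belongs to the theory of concave operators \cite{Kra}. The final size argument in \S\ref{ss:static} follows the way symmetry is used in \cite{BJR07}. The proof of Theorem~\ref{t:ran} is the usual union bound for the cut norm, as in \cite{BCCZ}, applied to time integrals. Spontaneous outbreaks are a deterministic counterpart of the explosion of branching processes, see \cite{BHK} for infinite variance degrees; we do not use this link. To our knowledge the new ingredients are the comparison between the models with and without recovery in \S\ref{sec:crit}, and the duality argument in \S\ref{sec:sym}, where the past of a solution, run backwards, serves as a test function for its future. We obtain no rates of convergence, and for general $W$ we have no closed formula deciding between the alternatives in Theorem~\ref{t:static}(ii).

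\subsection*{Paper outline}
Preliminary facts are gathered in \S\ref{sec:prel}. Theorem~\ref{t:comp} is proved in \S\ref{sec:conv}, Theorem~\ref{t:crit} in \S\ref{sec:crit}, and Theorems~\ref{t:main} and~\ref{t:static} in \S\ref{sec:sym}. The examples are in \S\ref{sec:ex} and the random graphs in \S\ref{sec:ran}.

\subsection*{Notation}
We write $f(t)$ for $f(t,\cdot)$, and $\|f\|_p$ for the $L^p$ norm in all the variables of $f$. Inequalities between functions hold almost everywhere. If both sides are continuous in time, they therefore hold for a.e.\ $x$ and all $t$.

\section{Preliminary results}\label{sec:prel}

\subsection{The discrete system and the integral formulation}
By Carath\'eodory's theorem, \eqref{e:G} has a unique local solution. The first equation gives $s^n_j\ge0$. Then $(i^n_j)$ solves a linear system with nonnegative off-diagonal coefficients, so that $i^n_j\ge0$, and hence $r^n_j\ge0$. The sum $s^n_j+i^n_j+r^n_j$ stays equal to $1$, so the solution is global. As a step function, it solves \eqref{e:W} with kernel $K^n$ and rate $\gamma^n$.

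Integrating in time, we see that a nonnegative bounded triple solves \eqref{e:W} if and only if
\begin{equation}\label{e:int}
s=s_0e^{-Vi},\qquad i=\F(i)-\int_0^t\gamma i\,d\tau,\qquad r=1-s-i .
\end{equation}

\subsection{The cut norm and the Galerkin graphs}\label{ss:cut}
By bilinearity, $\|U\|_\Box$ is also the supremum of $|\iint U(x,y)f(x)g(y)\,dx\,dy|$ over $0\le f,g\le1$. It follows that
\begin{equation}\label{e:cut}
\Big\|\int_0^1U(\cdot,y)g(y)\,dy\Big\|_1\le2\|U\|_\Box\qquad\text{if }0\le g\le1,
\end{equation}
and likewise with the variables exchanged. It also follows that the norm in \eqref{e:H} is at most
\[
M\int_0^T\|W_{\G_n}(\tau)-W(\tau)\|_\Box\,d\tau+\|(\beta^n-\beta)W\|_1 .
\]
By dominated convergence, \eqref{e:ADS} thus implies \eqref{e:H}.

Taking means over the cells is a contraction in $L^1$, and it converges to the identity on continuous functions, hence on all of $L^1$. So for the Galerkin graphs $W_{\G_n}$, the rates and the data converge in $L^1$, and we have an approximating sequence. This remains true if the weights $A^n_{jj}$ are set to $0$, because the diagonal cells have total measure $1/n$.

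\subsection{The model without recovery}
The map $\F$ sends bounded nonnegative functions to functions with values in $[0,1]$. It is order preserving, concave, and continuous under bounded a.e.\ convergence. Hence $\ul\le\ou$ are fixed points of $\F$. Iterating $\F$, we get for bounded $f\ge0$
\begin{equation}\label{e:order}
\F(f)\le f\ \Longrightarrow\ \ul\le f,\qquad\qquad f\le\F(f)\ \Longrightarrow\ f\le\ou .
\end{equation}
Fixed points are absolutely continuous and nondecreasing in time. The restrictions of $\ul,\ou$ to a shorter interval $[0,T']$ are the extremal fixed points on that interval.

\begin{lemma}\label{l:comp}
If $\ou\le C\ul$ for some constant $C$, then $\ul=\ou$.
\end{lemma}
\begin{proof}
For small $\ee>0$ the function $f:=\ul-\ee(\ou-\ul)$ is nonnegative, and $\ul=(f+\ee\ou)/(1+\ee)$. By concavity, $\ul=\F(\ul)\ge(\F(f)+\ee\ou)/(1+\ee)$, that is, $\F(f)\le f$. By \eqref{e:order} we have $\ul\le f$, which means $\ou\le\ul$.
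\end{proof}

\begin{lemma}\label{l:sand}
Every solution of \eqref{e:W} satisfies $e^{-Mt}\ul\le i\le\ou$.
\end{lemma}
\begin{proof}
By \eqref{e:int} we have $i\le\F(i)$, which gives the upper bound. Let $f:=e^{Mt}i\ge i$. Then
\[
\partial_tf=s\,K_tf+(M-\gamma)f\ge s_0e^{-Vf}K_tf=\partial_t\F(f),
\]
and $f=\F(f)=i_0$ at $t=0$. Hence $\F(f)\le f$, and \eqref{e:order} gives the lower bound.
\end{proof}

\section{Convergence results: proof of Theorem~\ref{t:comp}}\label{sec:conv}

Existence follows from the rest of the statement, applied to the Galerkin graphs. Take an approximating sequence and extract a subsequence with $i^n\weaks i$ in $L^\infty$. Define $V^n$ as $V$, with $K^n$ in place of $K$, and set $\Lambda^n:=V^ni^n$, $\Lambda:=Vi$.

\smallskip
{\sc Step 1:} we prove that $\Lambda^n(t)\to\Lambda(t)$ in $L^1(0,1)$ for each $t$. For a.e.\ $x$ the function $K(\cdot,x,\cdot)$ is integrable, so $Vi^n(t,x)\to Vi(t,x)$. These functions are dominated by $V1(T)\in L^1(0,1)$, so they converge in $L^1$. It remains to estimate $(V^n-V)i^n(t)$.

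Fix a partition $0=t_0<\dots<t_N=t$ and set
\[
U^n_l:=\int_{t_{l-1}}^{t_l}K^n\,d\tau,\qquad D^n_l(y):=\int_0^1U^n_l(x,y)\,dx .
\]
Define $U_l,D_l$ in the same way from $K$. By \eqref{e:H} and \eqref{e:cut}, $\|U^n_l-U_l\|_\Box\to0$ and $D^n_l\to D_l$ in $L^1$. Let $f^n(\tau):=i^n(t_{l-1})$ for $t_{l-1}\le\tau<t_l$. Since $i^n=1-s^n-r^n$, with $s^n$ and $r^n$ monotone in time, the oscillations of $i^n(\cdot,y)$ on the $N$ intervals add up to at most $2$. As $K^n\ge0$, this gives
\[
\|V^n(i^n-f^n)(t)\|_1\le2\int_0^1\max_lD^n_l\,dy,\qquad \|V(i^n-f^n)(t)\|_1\le2\int_0^1\max_lD_l\,dy .
\]
By \eqref{e:cut}, also $\|(V^n-V)f^n(t)\|_1\le2\sum_l\|U^n_l-U_l\|_\Box\to0$. Therefore
\[
\limsup_{n\to\infty}\|(V^n-V)i^n(t)\|_1\le4\int_0^1\max_lD_l\,dy .
\]
By dominated convergence, the right-hand side tends to $0$ with the mesh of the partition.

\smallskip
{\sc Step 2:} we prove that $\Lambda^n\to\Lambda$ in $X_T$. Both functions are nondecreasing in time. For any partition $(t_l)$ of $[0,T]$ we thus have
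\[
\sup_t|\Lambda^n-\Lambda|\le\max_l|\Lambda^n(t_l)-\Lambda(t_l)|+\max_l\big(\Lambda(t_l)-\Lambda(t_{l-1})\big).
\]
We integrate in $x$, let $n\to\infty$, and then let the mesh tend to $0$.

\smallskip
{\sc Step 3:} we identify the limit. By \eqref{e:int}, $s^n=s_0^ne^{-\Lambda^n}$ and $i^n=i_0^na^n+s_0^nb^n$, where
\[
a^n=1-\int_0^t\gamma^na^n\,d\tau,\qquad b^n=1-e^{-\Lambda^n}-\int_0^t\gamma^nb^n\,d\tau .
\]
Define $a,b$ by the same linear equations, with $\gamma$ and $\Lambda$. Then $0\le a\le1$ and $0\le b\le1-e^{-\Lambda}$. Gr\"onwall's lemma, applied for fixed $x$, gives
\[
\|a^n-a\|_{X_T}+\|b^n-b\|_{X_T}\le2e^{MT}\big(\|\Lambda^n-\Lambda\|_{X_T}+\|\gamma^n-\gamma\|_1\big)\to0 .
\]
Consequently $s^n-s_0^ne^{-\Lambda}$ and $i^n-(i_0^na+s_0^nb)$ tend to $0$ in $X_T$. Passing to the weak$^*$ limit we find $s^n\weaks s:=s_0e^{-\Lambda}$ and $i=i_0a+s_0b$. Since $\Lambda=Vi$, the nonnegative triple $(s,i,1-s-i)$ satisfies \eqref{e:int}. If the data converge in $L^1$, the same formulas give convergence in $X_T$. \qed

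\section{The uniqueness criterion: proof of Theorem~\ref{t:crit}}\label{sec:crit}

Conditions (c) and (d) are equivalent by Lemma~\ref{l:comp}, and (b) implies (a) by Theorem~\ref{t:comp}. We prove that (c) implies (b) in \S\ref{ss:uni}, treat the two special cases in \S\ref{ss:cases}, and prove that (a) implies (d) in \S\ref{ss:nec}.

\subsection{From the model without recovery to the SIR model}\label{ss:uni}
Assume (c). Write $u:=\ul=\ou$ and $\Phi:=Vu$. For $c>0$ consider the positive linear operator
\[
L_cf:=s_0e^{-c\Phi}\,Vf,
\]
and let $L:=L_{3/4}$. We shall use the elementary inequality
\begin{equation}\label{e:sinh}
\lambda e^{-\lambda/2}\le1-e^{-\lambda}\qquad(\lambda\ge0).
\end{equation}

\begin{lemma}\label{l:L1}
$L^ku\to0$ a.e.\ as $k\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{e:sinh}, $L_1u\le L_{1/2}u\le u$. Hence $L_1^ku$ decreases to a function $h$ with $0\le h\le u$ and $L_1h=h$. We have
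\[
\F(u-h)=u-s_0e^{-\Phi}\big(e^{Vh}-1\big)\le u-L_1h=u-h .
\]
By \eqref{e:order}, $u-h\ge\ul=u$, so $h=0$. For $f,g\ge0$, the Cauchy--Schwarz inequality gives $L\sqrt{fg}\le(L_1f)^{1/2}(L_{1/2}g)^{1/2}$. By induction,
\[
L^ku\le(L_1^ku)^{1/2}(L_{1/2}^ku)^{1/2}\le(L_1^ku)^{1/2}\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:L2}
The function $tu:(t,x)\mapsto t\,u(t,x)$ satisfies $\displaystyle tu-L(tu)\ge\frac12\int_0^tu\,d\tau$.
\end{lemma}
\begin{proof}
Fix $(t,x)$. Set $q:=e^{-\Phi(t)/4}$, $g:=1-e^{-\Phi(t)}$ and $m:=\int_0^t(1-e^{-\Phi})\,d\tau$. Then $m\le tg$, $m\le\int_0^t\Phi\,d\tau$, and $q^2\Phi(t)\le g$ by \eqref{e:sinh}. An integration by parts gives $V(tu)=t\Phi-\int_0^t\Phi\,d\tau$. Therefore
\begin{align*}
tu-L(tu)&=ti_0+s_0\Big[tg-q^3t\Phi+q^3\int_0^t\Phi\,d\tau\Big]\\
&\ge ti_0+s_0\big[(1-q)tg+q^3m\big]\ge ti_0+(1-q+q^3)\,s_0m .
\end{align*}
To conclude, note that $q-q^3<1/2$ on $[0,1]$ and that $\int_0^tu\,d\tau=ti_0+s_0m$.
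\end{proof}

We now prove (b) in two steps.

\smallskip
{\sc Step 1:} we show that two solutions agree on $[0,T_0]$, where $T_0:=\min\{T,1/(4M)\}$. Let $i_1,i_2$ be their infected components. On this interval $e^{-Mt}\ge3/4$, so $\frac34u\le i_1,i_2\le u$ by Lemma~\ref{l:sand}. Let $w:=|i_1-i_2|$, and let $\theta\in[0,1]$ be the least constant such that $w\le\theta u$ on $[0,T_0]\times[0,1]$. Since $Vi_1,Vi_2\ge\frac34\Phi$, formula \eqref{e:int} gives
\[
w\le s_0\big|e^{-Vi_1}-e^{-Vi_2}\big|+M\int_0^tw\,d\tau\le Lw+M\theta\int_0^tu\,d\tau .
\]
By Lemma~\ref{l:L2}, the function $f:=w-2M\theta\,tu$ satisfies $f\le Lf$. Thus $f_+\le Lf_+$ and $f_+\le u$, whence $f_+\le L^ku$ for all $k$. Lemma~\ref{l:L1} gives $f\le0$. So $w\le2MT_0\theta u\le\frac12\theta u$, which forces $\theta=0$. By \eqref{e:int} the two solutions coincide on $[0,T_0]$.

\smallskip
{\sc Step 2:} we show that (c) is inherited at later times. Let $(s,i,r)$ be a solution and let $t_0<T$. Consider the problem on $[t_0,T]$ with data $(s,i,r)(t_0)$, and let $\underline v\le\overline v$ be its extremal fixed points. Each of them is the infected component of a solution on $[t_0,T]$ with zero recovery rate. Joining that solution to $(s,i,r)|_{[0,t_0]}$, we get a solution on $[0,T]$ with recovery rate $\gamma\one_{\{t\le t_0\}}$. Lemma~\ref{l:sand} applies to it, and $\ul,\ou$ do not depend on the recovery rate. Hence
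\[
e^{-MT}u\le\underline v\le\overline v\le u\qquad\text{on }[t_0,T]\times[0,1],
\]
and $\underline v=\overline v$ by Lemma~\ref{l:comp}. We can therefore repeat {\sc Step 1} from the times $T_0,2T_0,\dots$, and (b) follows.

\subsection{The two special cases}\label{ss:cases}
In {\sc Case 1}, the difference $z:=\ou-\ul$ satisfies $0\le z\le Vz$. So $\|z(t)\|_p\le\int_0^t\kappa(\tau)\|z(\tau)\|_p\,d\tau$, and $z=0$ by Gr\"onwall's lemma. In {\sc Case 2}, condition (d) holds because $\ul\ge i_0$ and $\ou\le1$.

\subsection{Necessity of the criterion}\label{ss:nec}
For $\ee\in\,]0,1]$ we consider two perturbations of \eqref{e:W}.

In problem $P^-_\ee$ we replace $W$ by $\min\{W,1/\ee\}$. This problem falls under {\sc Case 1}, and its map $\F$ is smaller than the original one. By \S\ref{ss:uni} and Lemma~\ref{l:sand}, it has a unique solution, and
\begin{equation}\label{e:minus}
i^-_\ee\le\ul .
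\end{equation}
In problem $P^+_\ee$ we replace the data by $(1-\ee)(s_0,i_0,r_0)+\ee(0,1,0)$. This problem falls under {\sc Case 2}, and its map is $(1-\ee)\F+\ee\ge\F$. In the same way it has a unique solution, and
\begin{equation}\label{e:plus}
i^+_\ee\ge e^{-Mt}\,\ou .
\end{equation}

By Theorem~\ref{t:comp}, the solutions of the loopless Galerkin approximations of $P^\pm_\ee$ converge to those of $P^\pm_\ee$ in $L^1$. Choose $n_1<n_2<\dots$ so that, for $n\ge n_m$, the graphon, the data and the solution of the $n$-th approximation of $P^\pm_{1/m}$ are within $1/m$ of their limits in $L^1$. For $n_m\le n<n_{m+1}$, take the $n$-th approximation of $P^-_{1/m}$ if $n$ is odd, and that of $P^+_{1/m}$ if $n$ is even. This is an approximating sequence for \eqref{e:W}, and its graphons, rates and data converge in $L^1$. If $i^n\weaks i$, then $e^{-MT}\ou\le i\le\ul$ by \eqref{e:minus} and \eqref{e:plus}, so (d) holds. The proof of Theorem~\ref{t:crit} is complete. \qed

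\section{Uniqueness by time reflection}\label{sec:sym}

In this section $K_0$ is the operator with the integrable kernel $K(0,x,y)=\beta(0,y)W(0,x,y)$. Because $W$ is symmetric, all bounded $f,g\ge0$ satisfy
\begin{equation}\label{e:sym}
(f,K_0g)=(K_0f,g)<\infty,\qquad\text{where }(f,g):=\int_0^1f(x)g(x)\beta(0,x)\,dx .
\end{equation}

\subsection{A duality lemma}
The operator $K_0$ may be unbounded on every $L^p$. The next lemma replaces Gr\"onwall's lemma in this situation.

\begin{lemma}\label{l:refl}
Let $\sigma:[0,1]\to[0,1]$ be measurable and let $\eta,C,T'>0$. Let $v\ge0$ be bounded on $[0,\eta]\times[0,1]$ and absolutely continuous in time, with
\[
\partial_tv\ge\sigma K_0v .
\]
Let $w\ge0$ be bounded and measurable on $[0,T']\times[0,1]$, with $w(\cdot,x)=0$ whenever $v(0,x)=0$, and
\[
w(t)\le C\sigma\int_0^tK_0w(\tau)\,d\tau .
\]
Then $w=0$.
\end{lemma}
\begin{proof}
Replacing $w(t)$ by $w(t/C)$, we may take $C=1$. It is enough to show that $w=0$ up to the time $\min\{\eta,T'\}$, since we can then repeat the argument with $w(\eta+\cdot)$ and the same $v$. So we assume $T'=\eta$. Set $\psi(t):=\int_0^tK_0w(\tau)\,d\tau$ and
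\[
J:=\int_0^\eta\big(K_0w(t),v(\eta-t)\big)\,dt<\infty .
\]
We use \eqref{e:sym}, then the inequality for $w$, then that for $v$, and finally we integrate by parts in time for fixed $x$:
\begin{align*}
J=\int_0^\eta\big(w(t),K_0v(\eta-t)\big)\,dt&\le\int_0^\eta\big(\psi(t),\sigma K_0v(\eta-t)\big)\,dt\\
&\le\int_0^\eta\big(\psi(t),(\partial_tv)(\eta-t)\big)\,dt=J-\big(\psi(\eta),v(0)\big).
\end{align*}
Hence $\beta(0)\psi(\eta)=0$ on $\{v(0)>0\}$. Since $w\le\psi(\eta)$, and $w$ vanishes where $v(0)=0$, we get $\beta(0)w=0$ a.e. Then $K_0w=0$, and so $w=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}
\mbox{}

{\sc Step 1:} we normalize the time dependence. We may assume $\omega(0)=0$. The bi-Lipschitz change of time $t\mapsto\int_0^te^{-\omega}d\tau$ transforms $V$ into the operator of the same form with kernel $e^{\omega}K$. It does not affect $E$, condition (c) or the solvability of \eqref{e:Z}. By \eqref{e:R}, we may thus assume that
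\begin{equation}\label{e:mono}
K(0,\cdot,\cdot)\le K(\tau,\cdot,\cdot)\le K(t,\cdot,\cdot)\le CK(0,\cdot,\cdot)\qquad\text{for }0\le\tau\le t\le T .
\end{equation}

{\sc Step 2:} we study $\ul$ and $\ou$ on $E$ and on $Z$. First,
\begin{equation}\label{e:pos}
\ul(t)>0\quad\text{a.e. on }E,\text{ for every }t>0 .
\end{equation}
This is clear on $E_0$. If it holds on $E_k$ and $x\in E_{k+1}\setminus E_k$, then $s_0(x)>0$ and $V\ul(t,x)>0$ by \eqref{e:mono}. So it holds on $E_{k+1}$.

For $x\in Z$ we have $i_0(x)=0$ and $s_0(x)\int_EK(t,x,y)\,dy=0$. Hence $\F(f)=s_0(1-e^{-V(\one_Zf)})$ on $Z$. In particular $\F(\one_E)\le\one_E$, so $\ul=0$ on $Z$. Moreover $\one_Z\ou$ solves \eqref{e:Z}, and any solution of \eqref{e:Z} satisfies $z\le\F(z)$ and thus $z\le\one_Z\ou$. So \eqref{e:Z} has only the zero solution if and only if $\ou=0$ on $Z$, and this is necessary for (c).

\smallskip
{\sc Step 3:} we assume $\ou=0$ on $Z$ and prove (c). Let $\Phi:=V\ul$, fix $\delta\in\,]0,T[$, and set
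\[
w(t):=\big(\ou(t)-\ul(t+\delta)\big)_+\quad(0\le t\le T-\delta),\qquad\sigma:=s_0e^{-\Phi(\delta)} .
\]
By \eqref{e:mono}, $\Phi(t+\delta)\ge\int_0^tK_\tau\ul(\tau+\delta)\,d\tau$, so that $V\ou(t)-\Phi(t+\delta)\le Vw(t)$. Therefore
\[
\ou(t)-\ul(t+\delta)=s_0e^{-\Phi(t+\delta)}\Big(1-e^{-(V\ou(t)-\Phi(t+\delta))}\Big)\le\sigma\,Vw(t)\le C\sigma\int_0^tK_0w\,d\tau .
\]
On the other hand, $\partial_t\ul=s_0e^{-\Phi}K_t\ul\ge\sigma K_0\ul$ for $t\le\delta$. Take $v(t):=\ul(\delta/2+t)$ for $0\le t\le\delta/2$. Then $v(0)>0$ on $E$ by \eqref{e:pos}, while $w=0$ on $Z$. Lemma~\ref{l:refl} gives $\ou(t)\le\ul(t+\delta)$. Letting $\delta\to0$ we obtain (c).

\smallskip
{\sc Step 4:} we check that $|Z|=0$ in the two special situations. This is obvious if $i_0>0$ a.e. In the second situation $|E|>0$, and $s_0=1-r_0>0$ on $Z$. Since $\beta(0)>0$, it follows that $W(0,\cdot,\cdot)=0$ a.e.\ on $Z\times E$. Connectedness gives $|Z|=0$. \qed

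\subsection{Proof of Theorem~\ref{t:static}}\label{ss:static}
Here $K_t=K_0$ for all $t$, and we also write $W$ for the operator with kernel $W$. By \eqref{e:pos}, {\sc Step 4} above and Lemma~\ref{l:sand}, a solution with $i_0\not\equiv0$ has $i(t)>0$ a.e.\ for all $t>0$.

\smallskip
\emph{Proof of} (i). For $T<\infty$ the claim follows from Theorems~\ref{t:comp} and~\ref{t:main}. Assume now that the $\gamma^n$ have a common positive lower bound. The monotone functions $s^n,r^n$ have limits as $t\to\infty$, and $i^n$ is integrable in time, so $i^n$ tends to $0$. Set $c^n:=\beta^n/\gamma^n$ and $g^n(\lambda):=i_0^n+s_0^n(1-e^{-\lambda})$, and define $c,g$ in the same way from the limit problem. Let $\Lambda^n_\infty,\Lambda_\infty$ be the limits of $V^ni^n,Vi$ as $t\to\infty$. By \eqref{e:int},
\[
\Lambda^n_\infty=W_{\G_n}\big(c^ng^n(\Lambda^n_\infty)\big),\qquad\Lambda_\infty=W\big(c\,g(\Lambda_\infty)\big).
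\]
Given a subsequence, extract a further one along which the bounded functions $c^ng^n(\Lambda^n_\infty)$ converge weakly$^*$ to some $f$. By \eqref{e:cut} and dominated convergence, $\Lambda^n_\infty\to\Lambda_*:=Wf$ in $L^1$. Hence $f=c\,g(\Lambda_*)$. Also $\Lambda_*\ge\Lambda_\infty$, by {\sc Step 1} of \S\ref{sec:conv} and monotonicity in time. Finally $\Lambda_\infty>0$ a.e., because $i>0$ and a connected graphon has positive degrees a.e.

The symmetry of $W$ gives $\int c\,g(\Lambda_\infty)\Lambda_*\,dx=\int c\,g(\Lambda_*)\Lambda_\infty\,dx<\infty$, that is,
\[
\int_0^1c\,\Lambda_\infty\Lambda_*\Big(\frac{g(\Lambda_\infty)}{\Lambda_\infty}-\frac{g(\Lambda_*)}{\Lambda_*}\Big)dx=0 .
\]
As $s_0+i_0>0$, the ratio $g(\lambda)/\lambda$ is strictly decreasing, and we conclude that $\Lambda_*=\Lambda_\infty$. Thus $s^n(\infty)\to s(\infty)$ and $r^n(\infty)\to r(\infty)$ in $L^1$, along the whole sequence. By monotonicity,
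\[
\sup_{t\ge T}|s^n-s|\le|s^n(T)-s(T)|+|s^n(\infty)-s(\infty)|+|s(T)-s(\infty)|,
\]
and likewise for $r$. We integrate, and let first $n\to\infty$ and then $T\to\infty$.

\smallskip
\emph{Proof of} (ii). Now $s_0>0$, so every solution has $s>0$. Given a nonconstant solution, let $t_*:=\inf\{t:\ i(t)\not\equiv0\}$. The solution is constant on $[0,t_*]$. Restarting it at times close to $t_*$ with $i\not\equiv0$, we see that $i(t)>0$ a.e.\ for all $t>t_*$. So it is a delay of a solution with $t_*=0$. Conversely, delays of solutions are solutions.

Take two solutions with $t_*=0$, indexed by $k=1,2$. By \eqref{e:int},
\[
Vi_k(t)=K_0\int_0^ti_k\,d\tau=K_0\int_0^te^{-\gamma\tau}\big(s_0-s_k(t-\tau)\big)\,d\tau .
\]
Fix $\delta>0$ and set $w(t):=(s_1(t+\delta)-s_2(t))_+$. The last formula gives $Vi_2(t)-Vi_1(t+\delta)\le\int_0^tK_0w\,d\tau$, and hence $w(t)\le s_1(\delta)\int_0^tK_0w\,d\tau$. The function $v(t):=e^{Mt}i_1(\delta/2+t)$ is positive and satisfies $\partial_tv\ge s_1(\delta)K_0v$ for $t\le\delta/2$. Lemma~\ref{l:refl} yields $s_1(t+\delta)\le s_2(t)$. Letting $\delta\to0$ and exchanging the indices, we get $s_1=s_2$. Then $i_1=i_2$, since both solve $i=s_0-s_1-\gamma\int_0^ti\,d\tau$.

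It remains to show that every delay is attained. Solve \eqref{e:G} on the given graphs, taking as data the cell means of the data of $P^+_\ee$, $\ee\in[0,1]$. For fixed $\ee>0$ the infected components converge to $i^+_\ee$, and $i^+_\ee\ge e^{-Mt}i^*$ by \eqref{e:plus} and Lemma~\ref{l:sand}. If $\ee=\ee_n\to0$ slowly enough, every limit point given by Theorem~\ref{t:comp} is therefore a solution with $i\ge e^{-Mt}i^*$ for $t\le1$. So the limit is $(s^*,i^*,r^*)$.

Now fix $t_*>0$, and let $Q_n(\ee)$ be the value of $\int_0^1s^n(t_*+1,x)\,dx$ for the parameter $\ee$. The function $Q_n$ is continuous, and $Q(t):=\int_0^1s^*(t,x)\,dx$ is strictly decreasing. We have $Q_n(0)=Q(0)$ and $Q_n(\ee_n)\to Q(t_*+1)$. For large $n$ there is thus $\ee'_n\in[0,\ee_n]$ with $Q_n(\ee'_n)=Q(1)$. With these data every limit point is a solution with $\int_0^1s(t_*+1,x)\,dx=Q(1)$, so it is the delay by $t_*$. \qed

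\section{Counterexamples: proof of Proposition~\ref{p:ex}}\label{sec:ex}

\subsection{Power laws}
If $i_0\not\equiv0$, Theorem~\ref{t:main} applies. If $i_0\equiv0$, the fixed points of $\F$ are the functions $1-\exp(-x^{-\mu}\lambda(t))$, where $\lambda\ge0$ solves
\[
\lambda'=\Psi(\lambda):=\int_0^1x^{-\mu}\big(1-e^{-x^{-\mu}\lambda}\big)\,dx,\qquad\lambda(0)=0 .
\]
The function $\Psi$ is continuous and bounded, and it is positive for $\lambda>0$. So there is a nonzero solution if and only if $\int_0^1d\lambda/\Psi(\lambda)<\infty$. Splitting the integral at $x=\lambda^{1/\mu}$, we find, for small $\lambda$ and up to constant factors,
\[
\Psi(\lambda)\asymp\lambda\ \ (\mu<\tfrac12),\qquad\Psi(\lambda)\asymp\lambda\log\tfrac1\lambda\ \ (\mu=\tfrac12),\qquad\Psi(\lambda)\asymp\lambda^{(1-\mu)/\mu}\ \ (\mu>\tfrac12).
\]
Hence (c) fails exactly for $\mu>1/2$. Note that $W\in L^p$ for all $p<1/\mu$.

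\subsection{An infection rate that is irregular in time}
Let $T=1$. For $k\ge0$ set $B_k:=\,]2^{-k-1},2^{-k}]$ and $J_k:=\,]\frac1{k+2},\frac1{k+1}]$. Define
\[
W:=\frac{2}{|J_k|\,|B_{k+1}|}\quad\text{on }(B_k\times B_{k+1})\cup(B_{k+1}\times B_k),
\]
and $W:=0$ elsewhere. This graphon is connected, and $\|W\|_p^p\le C_p\sum_k(k+2)^{2p}2^{(p-2)k}$ is finite for $p<2$. Let $\beta$ be the characteristic function of $\bigcup_kJ_k\times B_{k+1}$. Let $i_0:=4^{-k-1}$ on $B_k$ and $s_0:=1-i_0$.

Denote by $a_k(f)$ the mean of $f$ over $J_k\times B_{k+1}$. The block $B_{k+1}$ is exposed to $B_{k+2}$ during $J_{k+1}$, which precedes $J_k$. If $k\ge1$ it is also exposed to $B_k$ during $J_{k-1}$, which follows $J_k$. So $Vf=2a_{k+1}(f)$ on $J_k\times B_{k+1}$, and
\[
a_k(\F(f))=1-(1-4^{-k-2})\,e^{-2a_{k+1}(f)} .
\]
The right-hand side is at most $4^{-k-2}+2a_{k+1}(f)$, so $\F$ preserves the property that $a_k(f)\le2\cdot4^{-k-2}$ for all $k$. Since $1-e^{-1}>1/2$, it also preserves the property that $a_k(f)\ge1/2$ for all $k$. Hence $a_0(\ul)\le1/8$ and $a_0(\ou)\ge1/2$, and (c) fails. \qed

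\section{Random approximation: proof of Theorem~\ref{t:ran}}\label{sec:ran}

The Galerkin graphs were treated in \S\ref{ss:cut}, and the last assertion follows from Theorems~\ref{t:comp} and~\ref{t:crit}. We have to prove that the random graphs satisfy \eqref{e:H} almost surely. We use Bernstein's inequality in the following form: if $Y_l$ are independent with values in $[0,c]$ and $\sum_l\mathbb EY_l\le m$, then for $a>0$
\[
\mathbb P\Big(\Big|\sum_l(Y_l-\mathbb EY_l)\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2c\,(m+a/3)}\Big).
\]

The mean $\mathbb EW_{\G_n}$ is the loopless Galerkin approximation of $\min\{W,1/\rho_n\}$. It tends to $W$ in $L^1$, and so $\mathbb EK^n\to K$ in $L^1$. Fix $t$ and set $B_{jk}:=\int_0^t\beta^n_kA^n_{jk}\,d\tau$. The cut norm of a step function is attained on unions of cells, hence
\[
\Big\|\int_0^t(K^n-\mathbb EK^n)\,d\tau\Big\|_\Box=\frac1{n^2}\max_{S,S'\subseteq\{1,\dots,n\}}\Big|\sum_{j\in S,\ k\in S'}(B_{jk}-\mathbb EB_{jk})\Big| .
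\]
For fixed $S,S'$ we group the $B_{jk}$ according to the unordered pair $\{j,k\}$. This gives independent variables with values in $[0,2MT/\rho_n]$, whose means add up to at most $Mn^2\|W\|_1$. By Bernstein's inequality and a union bound, the displayed norm exceeds $\ee$ with probability at most
\[
2\cdot4^n\exp(-c_\ee n^2\rho_n),
\]
where $c_\ee>0$ does not depend on $n$. These probabilities are summable, because $n\rho_n\to\infty$. By the Borel--Cantelli lemma, \eqref{e:H} holds almost surely for all rational $t$ and for $t=T$.

To pass to all times, let $N^n(t)$ denote the norm in \eqref{e:H}. Since $K^n,K\ge0$, for $t_1\le t\le t_2$ we have
\[
N^n(t)\le\max\{N^n(t_1),N^n(t_2)\}+\int_{t_1}^{t_2}\|K(\tau,\cdot,\cdot)\|_1\,d\tau .
\]
So, on the same event of probability one, \eqref{e:H} holds for every $t\in[0,T]$. \qed

\end{document}
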